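# Rigidity of nonlinear tunneling for the forced KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variable-coefficient Korteweg–de Vries equation with a force linear in space is known to transmit solitons without loss when its coefficients obey a certain constraint. We prove that this constraint is also necessary. If a single solution is one soliton at some time and a pure multi-soliton at a later time, then the constraint holds at all times in between. If the constraint fails, then for every $N$ and all wave numbers, almost no $N$-soliton is transmitted without loss. The barrier may be any smooth function of time: it need not be small, slow, monotone or analytic.

## I. Introduction

The subject of this paper is the forced Korteweg–de Vries (KdV) equation

$$u_t+a(t)uu_x+b(t)u_{xxx}+c(t)u+d(t)u_x=f_1(t)x+f_2(t),\tag{1}$$

a model of long waves in inhomogeneous fluids and plasmas. The background $\beta(t)+\gamma(t)x$ solves Eq. (1) exactly when

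$$\gamma'+a\gamma^2+c\gamma=f_1,\qquad \beta'+(a\gamma+c)\beta+d\gamma=f_2.\tag{2}$$

Yu, Sun, Zhou and Shen [1] constructed $N$-solitons on this background, and showed that they tunnel through barriers and wells, under the constraint

$$b(t)=\frac{\rho\,a(t)}6\,e^{\int(a\gamma-c)\,dt},\qquad \rho=\text{const}.\tag{3}$$

Darboux transformations [2] and inverse scattering [3] have since been applied under constraints of the same kind. Such constraints make the equation reducible to the standard KdV equation, and the reducible equations have been classified [4].

Without the constraint, first-order perturbation theory predicts radiation [5]. Muñoz [6] proved inelasticity for a medium that varies slowly and monotonically in space. Westdorp and Hupkes [7] proved stability of a soliton under weak time-dependent gain. Van Gorder [8] asked whether the constraint can be relaxed for a temporary mismatch of nonlinearity and dispersion, and observed radiation numerically in one example.

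These results leave open the possibility of a specially shaped barrier whose later part cancels the radiation made by its earlier part. We prove that no smooth barrier of finite duration does this, even for one chosen soliton. The sufficient condition of Ref. [1] thus becomes an exact criterion. To our knowledge, this has not been shown before, even for weak barriers of arbitrary shape.

Exponential series and complex singularities were used in the nonexistence theory of breathers [9–11], and we borrow both ideas. Section II reduces Eq. (1) and states the theorem. Section III determines the tails of a lossless solution and continues it towards a complex pole. Section IV recovers the barrier from that pole and proves the theorem. Section V contains the conclusions.

## II. Soliton solutions

Let the coefficients and a solution $(\beta,\gamma)$ of Eqs. (2) be real and $C^\infty$ on $[t_0,t_1]$. Assume that $b>0$ and $a(t_0)a(t_1)\ne0$. The case $b<0$ follows by reflecting $x$. By a solution we mean a real solution for which $u-\beta-\gamma x$ is continuous in time with values in every Sobolev space $H^n(\mathbb R)$.

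With all integrals starting at $t_0$, put

$$m=e^{-\int a\gamma\,dt},\qquad y=mx-\int m(d+a\beta)\,dt,\qquad \theta=\int bm^3\,dt,$$

$$u=\beta+\gamma x+e^{-\int(c+a\gamma)\,dt}\,v(y,\theta).$$

This transformation, of the type used in Ref. [4], gives

$$v_\theta+6g\,vv_y+v_{yyy}=0,\qquad g=\frac a{6b}\,e^{\int(a\gamma-c)\,dt}.\tag{4}$$

Constraint (3) says that $g$ is constant.

For wave numbers $k_1>\dots>k_N>0$ and real positions $x_1,\dots,x_N$, Hirota's function [12] is

$$\Phi=\sum_{\mu\in\{0,1\}^N}\exp\Big(\sum_j\mu_j\xi_j+\sum_{j<l}\mu_j\mu_lA_{jl}\Big),\quad \xi_j=k_j(x-x_j),\quad e^{A_{jl}}=\frac{(k_j-k_l)^2}{(k_j+k_l)^2}.\tag{5}$$

We call $u$ an *$N$-soliton at time $t$* if $a(t)\neq0$ and

$$u(x,t)=\beta+\gamma x+\frac{12b}{a}(\log\Phi)_{xx}$$

for some such $\Phi$. These are the profiles of Ref. [1]. Equivalently, $gv$ is an $N$-soliton profile of the standard KdV equation. An $N$-soliton given at $t_0$ is *lossless* if the solution is an $N'$-soliton at $t_1$. The outgoing number $N'$, wave numbers and positions are unrestricted.

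**Theorem.** *The following statements are equivalent.*

1. *Constraint (3) holds on $[t_0,t_1]$.*
2. *Every $N$-soliton is lossless, for every $N$.*
3. *At least one one-soliton is lossless.*
4. *For some $N$ and some wave numbers, the lossless positions form a set of positive outer Lebesgue measure in $\mathbb R^N$.*

*Suppose that these statements fail, and let $[t_0,t_*]$ be the maximal initial interval, possibly a point, on which $g$ is constant. For each choice of wave numbers there is a length $L$, independent of the barrier, with the following property. A solution which at time $t_*$ is an $N$-soliton with $x_j-x_1\ge L$ for all $j\ge2$ is not a multi-soliton at any time in $(t_*,t_1]$.*

The last assertion covers every incoming train whose tallest soliton is sufficiently far behind the others.

Call $\Phi$ *exposed* if it has a simple zero $\zeta$ in the upper half-plane such that all its other zeros there satisfy $0<\arg(x-\zeta)<2\pi/3$.

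**Lemma 1.** *$\Phi$ is exposed if $N=1$, or if $x_j-x_1\ge L(k_1,\dots,k_N)$ for all $j\ge2$.*

*Proof.* For $N=1$ the zeros are $x_1+(2n+1)\pi i/k_1$.

For $N\ge2$, write $\Phi=\Phi_0+e^{\xi_1}\Phi_1$. Up to real shifts of the positions, both $\Phi_0$ and $\Phi_1$ equal $\det(I+\operatorname{diag}(e^{\xi_j})M)$. Here $M_{jl}=2\sqrt{k_jk_l}/(k_j+k_l)$, with $j,l\ge2$, is positive definite.

Fix $y_*\in(\pi/k_1,\pi/k_2)$ and put $\alpha=k_2y_*/2$. For $0\le\operatorname{Im}x\le y_*$, the Hermitian part of $e^{i\alpha}(\operatorname{diag}(e^{-\xi_j})+M)$ is at least $\cos\alpha\,(\operatorname{diag}|e^{-\xi_j}|+M)$. A matrix $Y$ with positive definite Hermitian part $Y_H$ satisfies $|\det Y|\ge\det Y_H$. Therefore

$$|\Phi_1(x)|\ge\cos^{N-1}\!\alpha\;\Phi_1(\operatorname{Re}x).$$

Thus $\Phi_0/\Phi_1$ is bounded in this strip, uniformly in the positions. The zeros of $\Phi$ in the strip consequently have $\operatorname{Re}x\le x_1+L_0$, where $L_0\ge1$ depends only on the wave numbers.

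In the half-plane $\operatorname{Re}x\le x_1+L_0$, both $\Phi_0$ and $\Phi_1$ tend uniformly to $1$ as $L\to\infty$. By Rouché's theorem, the zeros there are simple, with one close to each zero of $1+e^{\xi_1}$. All remaining upper zeros have $\operatorname{Re}x>x_1+1$ and $\operatorname{Im}x>y_*$. Take for $\zeta$ the zero near $x_1+\pi i/k_1$. ∎

From now on we write $(x,t)$ for $(y,\theta)$ and work on an interval $[0,T]$. After multiplying $v$ by a constant, we assume

$$g=1+h(t),\qquad h(0)=0,\qquad v(\cdot,0)=Q(\cdot,0).$$

Here $Q=2(\log\Phi)_{xx}$, with $\xi_j=k_j(x-x_j)-k_j^3t$, solves the standard KdV equation. The difference $z=v-Q$ satisfies

$$z_t+z_{xxx}+\mathcal N_x=0,\qquad \mathcal N=3hQ^2+6gQz+3gz^2,\qquad z(\cdot,0)=0.\tag{6}$$

The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

## III. Spatial tails and poles

We say that $v$ has *regular tails* if there are a finitely generated additive semigroup $\Lambda\subset(0,\infty)$, a number $R$ and continuous functions $c_\lambda^\pm$ such that

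$$v(x,t)=\sum_{\lambda\in\Lambda}c^\pm_\lambda(t)e^{\mp\lambda x}\quad(\pm x>R),\qquad \sum_{\lambda\in\Lambda}e^{-\lambda R}\max_t|c_\lambda^\pm|\le1.\tag{7}$$

Then $v$ is holomorphic, and exponentially small in $|\operatorname{Re}x|$, in the two half-planes $|\operatorname{Re}x|>R$.

**Proposition 2.** *If $v(\cdot,T)$ is a constant multiple of a multi-soliton profile, then $v$ has regular tails on $[0,T]$.*

*Proof.* By the symmetry $(x,t)\mapsto(-x,T-t)$, it suffices to treat the right tail. Let $\Lambda$ be generated by the incoming and outgoing wave numbers. Expanding $\log\Phi$ shows that both end profiles have convergent expansions of the form (7).

*Step 1: a series solution.* The series $V=\sum c_\lambda(t)e^{-\lambda x}$ solves Eq. (4) if

$$c_\lambda'=\lambda^3c_\lambda+3g\lambda\sum_{\mu+\mu'=\lambda}c_\mu c_{\mu'}.\tag{8}$$

Solve this system backwards from the coefficients of $v(\cdot,T)$:

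$$c_\lambda(t)=e^{-\lambda^3(T-t)}c_\lambda(T)-3\lambda\int_t^Te^{-\lambda^3(t'-t)}g\sum_{\mu+\mu'=\lambda}c_\mu c_{\mu'}\,dt'.$$

In the norm appearing in (7), the bilinear term has norm at most $3\max|g|/(\min\Lambda)^2$, and the first term tends to zero as $R\to\infty$. Contraction gives a real solution $V$ on $x>R$ with $V(\cdot,T)=v(\cdot,T)$.

*Step 2: weighted bounds.* We use Kato's estimate [13]. Let $w$ be real, lie in $C([0,T];H^n)$ for all $n$, and solve

$$w_t+w_{xxx}+(Ww)_x=f,\tag{9}$$

where $W$, $W_x$ and $f$ are bounded and $f$ has compact support. Then

$$\frac d{dt}\int\varphi w^2=-3\int\varphi'w_x^2+\int(\varphi'''+W\varphi'-W_x\varphi)w^2+2\int\varphi wf.$$

Take $\varphi=e^{2sx}/(1+e^{2sx}/n)$ with $s>0$, apply Gronwall's inequality and let $n\to\infty$. This shows that $e^{sx}w$ stays bounded in $L^2$ if it lies in $L^2$ initially. The choice $\varphi=1$ gives uniqueness for Eq. (4).

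Applying the estimate to $w=v$ and interpolating with the Sobolev bounds, we get $|v|+|v_x|\le Ce^{-\kappa x}$ for $x>0$.

Now put $w=\chi(v-V)$, where $\chi$ is smooth, vanishes for $x\le R+1$ and equals $1$ for $x\ge R+2$. It solves Eq. (9), with $W=3g(v+V)$ on the support of $\chi$ and with $f$ supported in $[R+1,R+2]$. Both $W$ and $W_x$ decay exponentially on the right, and $w(\cdot,T)=0$.

*Step 3: $w(\cdot,0)=0$.* Otherwise $w(x,0)$ is asymptotic to a nonzero multiple of $e^{-\mu x}$ for some $\mu\in\Lambda$. For $0<s<\mu$, Step 2 allows us to test Eq. (9) with $e^{sx-s^3t}$:

$$-\int e^{sx}w(x,0)\,dx=\int_0^T\!\!\int e^{sx-s^3t}(sWw+f)\,dx\,dt.$$

As $s\uparrow\mu$ the left side diverges. The right side stays bounded because $W$ decays exponentially. This is a contradiction.

*Step 4: $w=0$ for $x>R+2$.* This is two-time unique continuation in the manner of Kenig, Ponce and Vega [14]. By Steps 2 and 3, $w$ and its $x$-derivatives decay faster than any exponential.

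Extend $w$ by zero in $t$, put $G=w_t+w_{xxx}$, and take the Fourier transform in $t$, with frequency $\vartheta$. For the three roots of $m_j^3=-i\vartheta$, the functions $y_j=\hat w_{xx}+m_j\hat w_x+m_j^2\hat w$ satisfy

$$(\partial_x-m_j)y_j=\hat G,\qquad \sum_jy_j=3\hat w_{xx}.$$

Integrate from the left if $\operatorname{Re}m_j\le-s$, and from the right otherwise. In both cases $e^{sx}|y_j|\le\int e^{sx'}|\hat G|\,dx'$. Plancherel's theorem and Minkowski's inequality give

$$J:=\sup_xe^{sx}\|w_{xx}\|_{L^2_t}\le\int e^{sx}\|G\|_{L^2_t}\,dx.$$

Integration from $+\infty$ bounds the corresponding norms of $w_x$ and $w$ by $J/s$ and $J/s^2$. Since $G=f-Ww_x-W_xw$, we obtain $J\le Ce^{s(R+2)}+CJ/s$, with $C$ independent of $s\ge1$. Letting $s\to\infty$ proves that $v=V$ for $x>R+2$. ∎

We next work on a short interval $[0,\tau]$ and write

$$\epsilon=\max_{[0,\tau]}|h|,\qquad \ell=\tau^{1/3},\qquad \omega=e^{2\pi i/3}.$$

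Constants below are independent of $\tau$. Superscripts $\pm$ on $z$ and $\mathcal N$ denote the parts with positive and negative spatial frequencies.

**Lemma 3.** *There are $\delta,\tau_0>0$ such that, for $t\le\tau\le\tau_0$, the functions $z^\pm$ and $\mathcal N^\pm$ are holomorphic in $\pm\operatorname{Im}x>-\delta$ and bounded there by $C\epsilon$. For positions in a compact cube, the solution exists on a common interval $[0,\tau_0]$ and is real-analytic in the positions.*

*Proof.* Choose $\delta$ so that $Q$ is holomorphic and exponentially decaying in $|\operatorname{Im}x|\le2\delta$. Write $z=\int e^{i\xi x}\hat z\,d\xi$. For $\tau\le\delta/L_1$, the norm

$$\|z\|=\Big\|\sup_{t\le\tau}e^{(2\delta-L_1t)|\xi|}|\hat z(\xi,t)|\Big\|_{L^1\cap L^2}$$

is submultiplicative, and $\|Q\|\le C$ independently of $L_1$. Hence $\|\mathcal N\|\le C(\epsilon+\|z\|+\|z\|^2)$.

The Duhamel integral of $\mathcal N_x$ has norm at most $\|\mathcal N\|/L_1$, because $\int_0^t|\xi|e^{-L_1(t-t')|\xi|}dt'\le1/L_1$. For large $L_1$, contraction solves Eq. (6) with $\|z\|+\|\mathcal N\|\le C\epsilon$. By uniqueness this solution is $v-Q$, and the stated bounds follow. The iteration converges uniformly for complex positions near the cube, which gives analyticity. ∎

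The next lemma rests on a three-ray Airy kernel, of the kind used in Borel summation [15].

**Lemma 4.** *Let $|\nu|=1$ and $\operatorname{Re}\nu^3<0$. There are unit complex numbers $n_0,n_1,n_2$ with $\operatorname{Re}(\nu n_j)>0$, and kernels $G_j$ satisfying*

$$\int_0^1|G_j(r,t)|\,dt\le Cre^{-\kappa r},\qquad \int_0^\infty|G_j(r,t)|\,dr\le Ct^{-1/3},\tag{10}$$

*with the following property. Let $Z$ and $F$ be bounded and continuous for $0\le t\le1$, and holomorphic in a half-plane $\operatorname{Re}(\nu X)>\mathrm{const}$. If $Z_t+Z_{XXX}+F_X=0$ and $Z(\cdot,0)=0$, then*

$$Z(X,t)=\mathcal GF(X,t):=\sum_j\int_0^t\!\!\int_0^\infty G_j(r,t-t')F(X+rn_j,t')\,dr\,dt'.$$

*Proof.* The angle between $\bar\nu$ and each $-\omega^j$ is less than $5\pi/6$. We can therefore choose $n_j$ with $\operatorname{Re}(\nu n_j)>0$ and $|\arg(-\omega^{-j}n_j)|<\pi/3$.

The kernel $K_t(y)=(3t)^{-1/3}\operatorname{Ai}(y/(3t)^{1/3})$ solves $\partial_tK+K'''=0$. On each ray with $|\arg y|<\pi/3$ it decays exponentially and has integral $1/3$. Put

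$$I(t')=\sum_j\int K_{t-t'}(y)\,Z(X-\omega^jy,t')\,dy,$$

where the $j$th ray is $-\omega^jy=rn_j$, $r>0$. Then $I(0)=0$ and $I(t-)=Z(X,t)$.

Differentiate and integrate by parts. The terms at $y=0$ cancel, because $\operatorname{Ai}''(0)=0$ and $\sum\omega^j=\sum\omega^{2j}=0$. What remains is

$$I'(t')=\sum_j\omega^jn_j\int_0^\infty K'_{t-t'}(-\omega^{-j}n_jr)\,F(X+rn_j,t')\,dr.$$

Let $E(y)=(1+y)e^{-y}$. By Cauchy's theorem, $n_j\int_0^\infty E(\nu n_jrt^{-1/3})F(X+rn_j,t')\,dr$ does not depend on $j$. Since $\sum\omega^j=0$, we may take

$$G_j(r,t)=\omega^jn_j\big[K_t'(-\omega^{-j}n_jr)-K_t'(0)E(\nu n_jrt^{-1/3})\big].$$

The bracket vanishes to second order at $r=0$. Thus $|G_j|\le Cr^2t^{-4/3}\exp(-\kappa rt^{-1/3})$, which gives (10). ∎

Suppose now that $\Phi(\cdot,0)$ is exposed, and let $\zeta(t)$ be the smooth continuation of its distinguished zero. All zeros lie in a fixed vertical strip. We can therefore choose $\eta\in(0,\pi/6)$ so that the other upper zeros at $t=0$ are interior to $\zeta(0)+\mathcal C$, where

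$$\mathcal C=\{X:\eta\le\arg X\le2\pi/3-\eta\}\cup\{0\}.$$

The complement of $\mathcal C$ is the union of the two half-planes $\operatorname{Re}(\nu_jX)>0$, with

$$\nu_1=e^{i(\pi/2-\eta)},\qquad \nu_2=e^{i(5\pi/6+\eta)},\qquad \operatorname{Re}\nu_j^3=-\sin3\eta<0.$$

For real $r$, let $\Gamma_r$ be the V-shaped contour $\zeta(t)+re^{i\pi/3}+\partial\mathcal C$. By compactness, there is $r_0>0$ such that, for small $t$, $\zeta(t)$ is the only zero in the closed region $\Omega$ between $\operatorname{Im}x=-\delta$ and $\Gamma_{r_0}$. Hence

$$|Q|\le C|x-\zeta|^{-2}\ \text{ in }\Omega,\qquad Q=-2(x-\zeta)^{-2}+O(1)\ \text{ near }\zeta.\tag{11}$$

**Proposition 5.** *Let $\Phi(\cdot,0)$ be exposed and let $v$ have regular tails. There are an integer $p\ge4$ and $\kappa_0>0$ with the following property. If $\tau$ is small, $0<\sigma\le1$ and $\epsilon\le\kappa_0\sigma^p$, then for $t\le\tau$ the function $z$ continues holomorphically to the closed region between $\mathbb R$ and $\Gamma_{-2\sigma\ell}$. In that region,*

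$$|z|\le C\epsilon\,\ell^{-2}\sigma^{-p},\tag{12}$$

*with $C$ independent of $\sigma$ and $\tau$.*

*Proof.* Write $z^-=z-z^+$ and $\mathcal N^-=\mathcal N-\mathcal N^+$. By (7) and Lemma 3, these functions are bounded and holomorphic in

$$U=\{\operatorname{Im}x<\delta\}\cup\{|\operatorname{Re}x|>R\}$$

for large $R$. They satisfy $z^-_t+z^-_{xxx}+\mathcal N^-_x=0$ there.

*Step 1: an integral equation with a parameter.* Fix $\nu\in\{\nu_1,\nu_2\}$, and let $q$ range over the convex set

$$\mathcal B=\{q:\operatorname{Re}(\nu q)>0,\ |\operatorname{Im}q|<\delta\}.$$

Put $t=\tau\theta$ and $x=\zeta(t)+q+\ell X$, where $0\le\theta\le1$ and $D:=\operatorname{Re}(\nu X)\ge\sigma$. Since $\operatorname{Re}\nu\ne0$, the number $\operatorname{Re}(\nu q)$ can be arbitrarily large. When it is large, all these points $x$ lie in $U$. Lemma 4 then applies to $Z=\ell^2z^-$ and $F=\ell^4(\mathcal N^--\zeta'z^-)$, and gives

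$$Z=\mathcal G\,(F_0+F_1Z+F_2Z^2).\tag{13}$$

Where $\operatorname{Im}(\zeta+\ell X)\le0$, we take $F_0=\ell^4(\mathcal N^--\zeta'z^-)$ and $F_1=F_2=0$. Elsewhere we take

$$F_0=\ell^4\big[3hQ^2+6gQz^++3g(z^+)^2-\mathcal N^+\big],\qquad F_1=\ell^2\big[6g(Q+z^+)-\zeta'\big],\qquad F_2=3g.$$

These coefficients are defined and holomorphic in $q$ on all of $\mathcal B$. By Lemma 3 and (11),

$$|F_0|\le C\epsilon(1+D^{-4}),\qquad |F_1|\le C(D^{-2}+\ell^2),\qquad |F_2|\le C.$$

*Step 2: solving for every $q\in\mathcal B$.* Work with Borel functions and the norm $\sup|Z|/\mathcal W(D)$, where $\mathcal W(D)=1+(D_0/D)^p$ and $D_0\ge1$. Along each ray of Lemma 4, $D$ increases by at least $\kappa r$. By (10), $\mathcal G$ is therefore bounded uniformly in $p$ and $D_0$. Moreover,

$$\int_0^\infty re^{-\kappa r}\frac{\mathcal W(D+\kappa r)}{(D+\kappa r)^2}\,dr\le C\big[D^{-2}+p^{-2}(D_0/D)^p\big]\le C(D_0^{-2}+p^{-2})\,\mathcal W(D).$$

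Fix $p$ and $D_0$ so large that $Z\mapsto\mathcal G(F_1Z)$ has norm at most $1/2$ for small $\ell$. The other two terms satisfy

$$\|\mathcal GF_0\|\le C\epsilon,\qquad \|\mathcal G(F_2Z_1Z_2)\|\le C\sigma^{-p}\|Z_1\|\,\|Z_2\|.$$

If $\epsilon\le\kappa_0\sigma^p$, Picard iteration converges uniformly in $q$. It gives a solution $Z^q$ of Eq. (13), holomorphic in $q$, with $\|Z^q\|\le C\epsilon$.

*Step 3: identification.* Bounded solutions of Eq. (13) are unique, by the second bound in (10) and the singular Gronwall inequality. Hence $Z^q=\ell^2z^-$ when $\operatorname{Re}(\nu q)$ is large.

If $q+\ell X=q'+\ell X'$, it follows that $Z^{q+y}(X,\theta)=Z^{q'+y}(X',\theta)$ for real $y$ with $y\operatorname{Re}\nu$ large. By analyticity this also holds at $y=0$. Thus $\ell^{-2}Z^q$ depends only on $(x,t)$, and it continues $z^-$ to the half-plane $\operatorname{Re}[\nu(x-\zeta)]>\sigma\ell$.

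The continuations for $\nu_1$ and $\nu_2$ agree on their convex intersection. Since $2\cos(\pi/6+\eta)>1$, the two half-planes cover the required region. Adding $z^+$ proves (12). ∎

## IV. Nonlinear tunneling

**Proposition 6.** *If $\Phi(\cdot,0)$ is exposed and $v$ has regular tails on some interval $[0,\tau_0]$, then $h$ vanishes near $t=0$.*

*Proof.* Take $\tau$ and $\sigma$ as in Proposition 5.

*Step 1: an exact identity.* As in Ref. [5], we test with squared eigenfunctions. Multiply the term of index $\mu$ in (5) by $\prod_j[1+(1-2\mu_j)k_j/s]$, sum over $\mu$ and divide by $\Phi$. The result is

$$P=1+\sum_{j=1}^NP_j(x,t)s^{-j},\qquad P_1=\sum_jk_j-2\Phi_x/\Phi.$$

The function $\psi=e^{(sx-s^3t)/2}P$ is the standard $N$-soliton wave function [16]. It satisfies

$$\psi_{xx}+Q\psi=\tfrac14s^2\psi,\qquad \psi_t=Q_x\psi-(2Q+s^2)\psi_x.$$

Consequently $\phi=e^{sx}P^2$ satisfies $\phi_t+\phi_{xxx}+6Q\phi_x=s^3\phi$. For $s$ on the positive imaginary axis, define

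$$B=\int_{\mathbb R}z\phi\,dx,\qquad A=3\int_{\mathbb R}Q^2\phi_x\,dx,\qquad \mathcal R=\int_{\mathbb R}(6hQz+3gz^2)\phi_x\,dx.$$

Eq. (6) gives $B_t=s^3B+hA+\mathcal R$, so that

$$B(s,t)=\int_0^te^{s^3(t-t')}\big[h(t')A(s,t')+\mathcal R(s,t')\big]\,dt'.\tag{14}$$

*Step 2: continuation in $s$.* Move the three integrals to $\Gamma_{-2\sigma\ell}$. This is allowed by Proposition 5 and the decay of the tails. The integrals then continue holomorphically to a neighbourhood of

$$\Sigma=\{s:|s|\ge1/\ell,\ |\arg(\bar\omega s)|\le\pi/6+\eta/2\}.$$

Indeed, on $\Sigma$ we have $\operatorname{Re}(\bar\omega s)\ge|s|/\sqrt2$ and

$$\int_{\Gamma_r}|e^{s(x-\zeta)}|\,|dx|\le C|s|^{-1}e^{-r\operatorname{Re}(\bar\omega s)}.\tag{15}$$

They are continuous in time by Vitali's theorem. The interior of $\Sigma$ contains part of the imaginary axis, so Eq. (14) holds on $\Sigma$.

In $\Omega$ we have $|P_j|\le C(1+|x-\zeta|^{-1})$ and $|\partial_xP_j|\le C(1+|x-\zeta|^{-2})$. On $\Gamma_{-2\sigma\ell}$ this gives $|P|\le C/\sigma$ and $|\phi_x|\le C|s|\sigma^{-3}|e^{sx}|$. By (11), (12) and (15),

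$$|e^{-s\zeta}\mathcal R|\le C\epsilon^2\ell^{-4}\sigma^{-2p-3}\,e^{2\sigma\ell\operatorname{Re}(\bar\omega s)}.\tag{16}$$

Likewise, $e^{-s\zeta-2\sigma\ell\bar\omega s}B$ is bounded on $\Sigma$.

For $A$, move the contour across $\zeta$ to $\Gamma_{r_0}$. By (15), the new integral is exponentially small relative to $e^{s\zeta}$. To compute the residue, put $x=\zeta+y/s$. On $|y|=1$ we have $Q=-2s^2y^{-2}+O(1)$ and $P=1-2/y+O(1/|s|)$. Since

$$12\operatorname*{Res}_{y=0}\,y^{-4}\frac d{dy}\Big[e^y\Big(1-\frac2y\Big)^2\Big]=48\Big(\frac1{4!}-\frac4{5!}+\frac4{6!}\Big)=\frac23,$$

we obtain

$$e^{-s\zeta}A=\frac{4\pi i}3s^4+O(|s|^3)\qquad\text{on }\Sigma.\tag{17}$$

*Step 3: elimination of $B$.* Let $r\ge3\sigma\ell$. Multiply Eq. (14) by $s^{-2}e^{-s\zeta(t)-r\bar\omega s}$ and integrate over $\partial\Sigma$. The left side vanishes by Cauchy's theorem. This way of removing an unknown transform follows Fokas's method [17].

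Write $\Delta=t-t'$. On $\partial\Sigma$ we have $|e^{s^3\Delta}|\le Ce^{-\kappa|s|^3\Delta}$, because $\operatorname{Re}s^3\le-\kappa|s|^3$ on the two rays and $|s|^3\Delta\le1$ on the arc. Also,

$$|s(\zeta(t)-\zeta(t'))|\le C|s|\Delta\le C\ell^2|s|^3\Delta.$$

Keep only the leading term of (17), and replace $e^{-s(\zeta(t)-\zeta(t'))}$ by $1$ in it. For small $\ell$, the error is at most

$$C\epsilon\int_{\partial\Sigma}\int_0^\infty e^{-\kappa|s|^3\Delta}(|s|+|s|^3\Delta)\,d\Delta\,|ds|\le C\epsilon\ell.$$

By (16), the contribution of $\mathcal R$ is at most

$$C\epsilon^2\ell^{-4}\sigma^{-2p-3}\int_{\partial\Sigma}|s|^{-5}|ds|\le C\epsilon^2\sigma^{-2p-3}.$$

The main term is

$$\frac{4\pi i}3\int_0^th(t')\int_{\partial\Sigma}e^{s^3\Delta-r\bar\omega s}s^2\,ds\,dt'.$$

Under $\lambda=s^3$, we have $\bar\omega s=\lambda^{1/3}$, and $\partial\Sigma$ becomes a Laplace inversion contour. The main term is therefore a fixed nonzero multiple of

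$$S_rh(t)=\int_0^tH_r(\Delta)\,h(t-\Delta)\,d\Delta,$$

where $H_r$ has Laplace transform $e^{-r\lambda^{1/3}}$. This is the one-sided stable probability density of index $1/3$ [18], given explicitly by $H_r(t)=(r/t)K_t(r)$. In particular, $0<H_r(t)\le Crt^{-4/3}$ and $S_rS_{r'}=S_{r+r'}$.

We have proved that

$$\max_{[0,\tau]}|S_rh|\le C\ell\epsilon+C\epsilon^2\sigma^{-2p-3}\qquad(r\ge3\sigma\ell,\ \ \epsilon\le\kappa_0\sigma^p).\tag{18}$$

*Step 4: conclusion.* Suppose that $\epsilon>0$ for every $\tau>0$. Since $h(0)=0$, we have $\epsilon\to0$ as $\tau\to0$.

First suppose that $h\sim h_nt^n$ with $h_n\ne0$ and $n\geq1$. Take $\sigma=1$ and $r=3\ell$. Scaling gives

$$\frac{|S_rh(\tau)|}{\epsilon}\longrightarrow\int_0^1H_3(\theta)(1-\theta)^n\,d\theta>0.$$

This contradicts (18).

Otherwise all derivatives of $h$ vanish at $0$, and its extension by zero to $t<0$ is smooth. The bound on $H_r$ and its unit mass give $\|(1-S_r)f\|_\infty\le Cr\|f\|_{C^1}$ for smooth $f$ vanishing on $t<0$. Since $S_r$ commutes with differentiation, $\|(1-S_r)^nh\|_\infty\le C_nr^n$.

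Choose

$$\sigma=\epsilon^{1/(4p+6)},\qquad r=3\sigma\ell,\qquad n=8p+12.$$

Then $\epsilon\le\kappa_0\sigma^p$ for small $\tau$. Apply (18) to each term of the sum in

$$h=(1-S_r)^nh-\sum_{j=1}^n(-1)^j\binom njS_{jr}h.$$

We get $\epsilon\le C(\epsilon^2+\ell\epsilon+\epsilon^{3/2})$, which is impossible for small $\tau$. ∎

**Proof of the Theorem.** The implication $1\Rightarrow2$ follows from the solutions of Ref. [1] and uniqueness. Statement 2 clearly implies statements 3 and 4.

Suppose that statement 1 fails. Up to $t_*$, an $N$-soliton evolves by the standard KdV equation in the reduced variables, and its positions are translated by a fixed vector. Move the origin of time to $t_*$ and normalize $g(0)=1$. By the definition of $t_*$, the function $h$ does not vanish on any interval $[0,\tau]$.

By Propositions 2 and 6, a solution that is exposed at this time is never a multi-soliton again. With Lemma 1, this disproves statement 3 and proves the last assertion of the Theorem.

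It remains to disprove statement 4. Suppose that the lossless positions have positive outer measure. By Proposition 2 and countable subadditivity, there are a number $R$ and a bounded set $\mathcal E$ of lossless positions, of positive outer measure, on which (7) holds with this $R$. Choose a cube containing $\mathcal E$ and an exposed configuration, and take $\tau_0$ from Lemma 3.

System (8) is triangular, and so is its analogue for the left tail. Solve both systems forwards from the coefficients of $Q(\cdot,0)$. This defines $c_\lambda^\pm(t)$ for all positions, with $\lambda$ in the semigroup generated by the $k_j$. By induction, $c_\lambda^\pm(t)$ is a polynomial of degree at most $\lambda/k_N$ in the variables $e^{\pm k_jx_j}$. On $\mathcal E$ these are the coefficients in (7), by uniqueness for the triangular system. They are therefore bounded by $e^{\lambda R}$ on $\overline{\mathcal E}$, which has positive measure.

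We use the following consequence of the multivariate Remez inequality [19] and Bernstein's growth bound. For a compact set $\mathcal K\subset\mathbb R^N$ of positive measure and a bounded set $\mathcal K'\subset\mathbb C^N$, there is $C$ such that every polynomial $Y$ satisfies

$$\sup_{\mathcal K'}|Y|\le C^{\deg Y}\sup_{\mathcal K}|Y|.$$

It follows that $|c_\lambda^\pm(t)|\le e^{\lambda R'}$ on a complex neighbourhood of the cube, for some $R'$. The number of exponents below $\lambda$ grows only polynomially. Hence, for large $\pm x$, both series converge uniformly and are analytic in the positions.

For $t\le\tau_0$, the solution $v(x,t)$ is also analytic in the positions, by Lemma 3. It equals the series on $\overline{\mathcal E}$, and therefore on the whole cube. The exposed configuration thus has regular tails on $[0,\tau_0]$. Proposition 6 gives $h=0$ near $0$, a contradiction. ∎

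We record three consequences and an example.

*Radiation.* Suppose that the outgoing profile $Y=gv$ is a Schwartz function and is not a multi-soliton. It is nonzero, because $\int v^2$ is conserved. Nonzero reflectionless Schwartz potentials are multi-solitons [20], so the reflection coefficient $\mathsf r$ of $-\partial_x^2-Y$ is not identically zero. In the trace formula [21]

$$\int Y^2dx=\frac23\sum_j\tilde k_j^3-\frac4\pi\int_{\mathbb R}\xi^2\log(1-|\mathsf r(\xi)|^2)\,d\xi,$$

where the $\tilde k_j$ are the outgoing wave numbers, the radiation term is then strictly positive.

*The sech barriers.* The basic barriers and wells of Ref. [1] have $a=1$, $\gamma=0$ and $e^{-\int c\,dt}=1+\sum h_n\operatorname{sech}(t+t_n)$. Constraint (3) makes $b$ proportional to this same function. For every other positive analytic $b$, including a constant one, a solution that is one soliton at some time is never a multi-soliton at a later time. The same holds for the mismatched Gaussian coefficients simulated in Ref. [8].

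*Integrability alone is not enough.* For $g=(1+t)^{-1/2}$, the function $gv$ solves the integrable cylindrical KdV equation. Nevertheless, no one-soliton on the zero background is lossless.

*Jumps must be excluded.* Let $g$ jump from $1$ to $n(n+1)/2$ at a moment when $v=2\operatorname{sech}^2x$. Just after the jump, $gv=n(n+1)\operatorname{sech}^2x$ is a pure $n$-soliton. This is the classical fission at a step [22], and it shows that the Theorem fails for discontinuous coefficients. By the Theorem, no smooth transition of finite duration reproduces this fission exactly.

## V. Conclusions

For Eq. (1) with smooth coefficients on a finite time interval, constraint (3) is necessary and sufficient for lossless tunneling. One lossless one-soliton forces the constraint, and hence the lossless passage of all multi-solitons. If the constraint fails, lossless passage is impossible for every one-soliton, for every train that enters with its tallest soliton far enough behind, and for almost every $N$-soliton with given wave numbers.

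Three questions are not settled here. For $N\ge2$, the proof leaves a possible null set of exceptional positions. It gives no explicit lower bound for the radiation. It also does not treat solutions that are pure only in the limits $t\to\pm\infty$.
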